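\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage{enumitem}
\setlist{nolistsep}
\titleformat{\section}{\normalfont\scshape}{\thesection .}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThA}{Main Theorem}
\theoremstyle{remark}
\newtheorem{num}[theorem]{}

\newcommand\cA{\mathscr{A}}
\newcommand\cB{\mathscr{B}}
\newcommand\cE{\mathscr{E}}
\newcommand\cF{\mathscr{F}}
\newcommand\cG{\mathscr{G}}
\newcommand\cI{\mathscr{I}}
\newcommand\cL{\mathscr{L}}
\newcommand\cO{\mathscr{O}}
\newcommand\cQ{\mathscr{Q}}
\newcommand\cU{\mathscr{U}}
\newcommand\cV{\mathscr{V}}
\newcommand\bP{\mathbf{P}}
\newcommand\bC{\mathbf{C}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
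\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\reg}{reg}

\title{A Short Proof of Rathmann's Bounds for Castelnuovo-Mumford Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
Rathmann bounded the regularity of a complex projective manifold by linear expressions in the
coefficients of its Hilbert polynomial. We give a direct proof of these bounds. It replaces the Beilinson
spectral sequence by one explicit map of vector bundles, attached to a finite projection onto a projective
space of the same dimension. The proof yields a sharper bound, in which the Hilbert polynomial enters only
through the degree and the sectional genus.
}

\section*{Introduction}

Let $X\subset\bP^r$ be a smooth irreducible nondegenerate complex projective variety of dimension $n\ge1$,
codimension $e$, degree $d$ and sectional genus $g$. A coherent sheaf $\cF$ on a projective space is called
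$k$-regular if $H^i\cF(k-i)=0$ for all $i>0$, and $\reg(X)$ is the least $k$ for which the ideal sheaf $\cI_X$
is $k$-regular. We assume $e\ge1$, since otherwise $\cI_X=0$ and there is nothing to bound.

The expected bound is $\reg(X)\le d-e+1$. It was proved for curves by Gruson, Lazarsfeld and Peskine \cite{GLP}
and for smooth surfaces by Lazarsfeld \cite{Laz1}. In arbitrary dimension, Kwak and Park \cite{KP} have shown
that $\reg(X)\le n(d-2)+1$ if $e\ge2$. Rathmann \cite{Rat} found bounds of a different kind. Put
\begin{equation*}
\beta_m(X)=-(r-m)+\sum_{k=0}^n(-1)^{n+k}\binom{m-1}{n-k}\chi\big(\cO_X(k+1-n)\big).
\end{equation*}
His theorem states that $\reg(X)\le\beta_m(X)$ for $m_0\le m\le r$, where $m_0=2$ if $n=1$ and
$m_0=\min(r,2n-1)$ if $n\ge2$.

We prove it in the following stronger form.

\begin{ThA}
If $m=r$ or $4n/3<m\le r$\textup{,} then
\begin{equation*}
\reg(X)\le d-e+1+(m-n-1)g\le\beta_m(X).
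\end{equation*}
\end{ThA}

Every $m$ in Rathmann's range is covered, because $2>4/3$, and $2n-1>4n/3$ for $n\ge2$.
Three cases of the first inequality are worth stating:
\begin{enumerate}
\item[(i)] For $n\le2$ we may take $m=n+1$, and we get the sharp bound $\reg(X)\le d-e+1$.
\item[(ii)] For $m=r$ we get $\reg(X)\le d-e+1+(e-1)g$. Niu and Park \cite{NP} proved this for scrolls over curves.
\item[(iii)] The smallest admissible $m$ gives $\reg(X)\le d-e+1+\min(e-1,\lfloor n/3\rfloor)\,g$.
\end{enumerate}

\medskip
Rathmann works with a direct image of $\cI_X(2)$ on $\bP^m$. He proves vanishing for its twists by all the
bundles $\Omega^j_{\bP^m}$, obtains a monad from the Beilinson spectral sequence, extracts a vector bundle from
the monad, and computes its first Chern class with generating functions. His range for $m$ rests on a theorem
of Ran \cite{Ran} on general projections.

We project to $\bP^n$ instead. There the direct image of $\cO_X(1)$ is already a vector bundle. The linear forms
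split off from it, and they leave a summand $\cQ$ of rank $d-e-1$ and degree $-g$. Multiplication by $m-n$ further
coordinates, together with the quadrics, gives an exact sequence
\begin{equation*}
0\to\cE\to p^*\cQ^{\oplus(m-n)}\oplus\cO_P^{\oplus N}\to p^*\cQ\otimes\cO_P(1)\to0
\end{equation*}
on a projective bundle $p\colon P\to\bP^n$. The bound is read off from $\det\cE$. The one fact that we need
about general projections is proved by a short count of tangent vectors.

Several ingredients are borrowed. The regularity of the dual of the trace-zero bundle of a branched covering,
in (\ref{split}), is due to Lazarsfeld \cite{Laz0}. The use of quadrics, and the passage from $\cE^\vee$ to $\cE$
through an exterior power, come from \cite{Laz1} and are also central to \cite{Rat}. The resolution in
(\ref{coh}) is a Buchsbaum-Rim complex; complexes of this family are used for the same purpose in \cite{GLP}
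and \cite{NP}. Lemma \ref{fibers} is known (see \cite{Mat,BE,Ran}), and our proof of it adapts an argument of
Beheshti and Eisenbud \cite{BE}.

Section 1 contains the complete proof. Section 2 compares the two bounds in the theorem, and section 3 raises
two questions.

\section{Proofs}

\begin{num}[Standard facts]\label{facts}
We use Kodaira vanishing ($H^i\cO_X(-l)=0$ for $i<n$ and $l>0$), Serre duality, Bertini's theorem,
generic smoothness, and the following facts.
\begin{enumerate}
\item[(a)] A $0$-regular sheaf on $\bP^n$ is globally generated, and it is $k$-regular for all $k\ge0$
\cite[1.8.3]{Laz2}.
\item[(b)] Tensor products, symmetric powers and exterior powers of $0$-regular vector bundles on $\bP^n$ are
$0$-regular \cite[1.8.9, 1.8.10]{Laz2}.
\item[(c)] An exact sequence $0\to\cF'\to\cF\to\cF''\to0$ of vector bundles gives the exact Koszul complex
\begin{equation*}
0\to S^\rho\cF'\to\dotsb\to S^j\cF'\otimes\wedge^{\rho-j}\cF\to\dotsb\to\wedge^\rho\cF\to\wedge^\rho\cF''\to0.
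\end{equation*}
\end{enumerate}
\end{num}

\begin{num}[Notation]\label{notation}
Let $m$ be as in the Main Theorem, and put
\begin{equation*}
c=m-n\ge1,\qquad a=(c-1)g,\qquad b=d-e-1.
\end{equation*}
Choose general coordinates $x_0,\dotsc,x_n,y_1,\dotsc,y_e$ on $\bP^r$. They define finite morphisms
\begin{equation*}
\pi=(x_0:\dotsc:x_n)\colon X\to\bP^n,\qquad f=(x_0:\dotsc:x_n:y_1:\dotsc:y_c)\colon X\to\bP^m.
\end{equation*}
By Lemma \ref{fibers}, whose proof is independent of the rest, all fibers of $f$ have length at most $3$.
As $X$ is smooth, $\pi$ is flat. Thus $\cA=\pi_*\cO_X(1)$ is a vector bundle of rank $d$, and multiplication by
$y_j$ is a map $\cA\to\cA(1)$.

Let $p\colon P=\Proj S^\bullet\big(\cO(1)\oplus\cO^{\oplus c}\big)\to\bP^n$ be the projective bundle. We write
$(l,k)$ for the twist by $p^*\cO(l)\otimes\cO_P(k)$; a bundle on $\bP^n$ carrying such a twist is understood to be
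pulled back to $P$. The summands of $\cO(1)\oplus\cO^{\oplus c}$ give homogeneous fiber coordinates
\begin{equation*}
z\in H^0\cO(-1,1),\qquad t_1,\dotsc,t_c\in H^0\cO(0,1),
\end{equation*}
which have no common zero. The cohomology of a projective bundle \cite[Ex.~III.8.4]{Har} reads as follows.
\begin{enumerate}
\item[(i)] Let $\cF$ be a vector bundle on $\bP^n$ and $k\ge-1$. Then $\cF(l,k)$ has no higher direct images, and
\begin{equation*}
p_*\cF(l,k)=\bigoplus_{\alpha\in\mathbf{N}^c,\ |\alpha|\le k}\cF(l+k-|\alpha|)\cdot z^{k-|\alpha|}t^\alpha.
\end{equation*}
\item[(ii)] Let $k\ge1$. Then $R^qp_*\cO_P(-k)=0$ for $q\ne c$. The sheaf $R^cp_*\cO_P(-k)$ is dual to
$S^{k-c-1}\big(\cO(1)\oplus\cO^{\oplus c}\big)\otimes\cO(1)$, so it is a direct sum, possibly empty, of line bundles
$\cO(-l)$ with $1\le l\le k-c$.
\end{enumerate}
\end{num}

\begin{proposition}\label{split}
The map $(1,y_1,\dotsc,y_e)$ embeds $\cL=\cO(1)\oplus\cO^{\oplus e}$ into $\cA$ as a direct summand. In the
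resulting decomposition $\cA=\cL\oplus\cQ$\textup{,} the bundle $\cQ$ has rank $b$ and determinant
$\cO(-g)$\textup{,} and $\cQ^\vee$ is $0$-regular.
\end{proposition}

\begin{proof}
The trace gives a splitting $\cA=\cO(1)\oplus\cB$. We have $H^i\cB(-1-i)=0$ for $0\le i<n$: for $i=0$ because
$H^0\cO_X=\bC$, and for $i>0$ by Kodaira vanishing. By Serre duality, this says that $\cB^\vee$ is $0$-regular.
Hence $\cB^\vee$ is globally generated, and $\cB$ is a subbundle of a trivial bundle.

Since $X$ is nondegenerate, the components of $y_1,\dotsc,y_e$ in $H^0\cB$ are linearly independent. The composition
of $\cO^{\oplus e}\to\cB$ with the inclusion into the trivial bundle is therefore a constant matrix of rank $e$,
and it has a left inverse. So $\cB=\cO^{\oplus e}\oplus\cQ$ and $\cA=\cL\oplus\cQ$, where $\cQ$ has rank $b$ and
$\cQ^\vee$ is $0$-regular.

Finally, the preimage of a general line $\ell\subset\bP^n$ is a curve section $C$ of $X$, and
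\begin{equation*}
1-g=\chi(\cO_C)=\chi\big(\cA(-1)|_\ell\big)=c_1(\cA)=1+c_1(\cQ).\qedhere
\end{equation*}
\end{proof}

Let $W=H^0\cO_{\bP^r}(2)$; every $w\in W$ defines a section of $\cA(1)$. Put
$\cU=\cQ^{\oplus c}\oplus(W\otimes\cO_{\bP^n})$, and consider the following map on $P$:
\begin{equation*}
\Phi\colon\cU(0,0)\to\cA(0,1),\qquad \Phi(s_1,\dotsc,s_c,w)=\sum_{j=1}^c(t_j-zy_j)s_j+zw.
\end{equation*}
Let $\varphi\colon\cU(0,0)\to\cQ(0,1)$ be its component in $\cQ$.

\begin{proposition}\label{onto}
The map $\varphi$ is surjective.
\end{proposition}

\begin{proof}
We check this at each point of $P$. Where $z=0$, some $t_j$ is nonzero, and $\varphi=\sum t_js_j$ is onto.

Consider a point with $z\ne0$, lying over $x\in\bP^n$. Dehomogenize with respect to a coordinate $x_\nu$ which does not
vanish at $x$, and trivialize $\cO(0,1)$ by $x_\nu z$. Then $z=1$, and the $t_j$ take values $\tau_j\in\bC$.
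The fiber $A$ of $\cA$ at $x$ is the coordinate ring of the finite scheme $\pi^{-1}(x)$. Let $A_k\subset A$ be the
image of the polynomials of degree $\le k$ in $y_1,\dotsc,y_e$. Then $W$ maps onto $A_2$, and $A=A_1\oplus Q$,
where $Q$ is the fiber of $\cQ$.

The quotient $A/\sum(\tau_j-y_j)A$ is the coordinate ring of the fiber $f^{-1}(x,\tau)$, so it has dimension
at most $3$. The images of $A_0\subset A_1\subset\dotsb$ in this ring increase strictly until they fill it.
Hence $A_2$ maps onto it. Since $(\tau_j-y_j)A_1\subset A_2$, we find
\begin{equation*}
A=A_2+\sum_{j=1}^c(\tau_j-y_j)A=A_2+\sum_{j=1}^c(\tau_j-y_j)Q.
\end{equation*}
Thus $\Phi$ is onto at the given point, and so is $\varphi$.
\end{proof}

\begin{proposition}\label{coh}
For every $i\ge0$\textup{,} the map $H^i\cU(a-i,b-1)\to H^i\cQ(a-i,b)$ induced by $\varphi$ is surjective.
\end{proposition}

\begin{proof}
By (\ref{onto}), $\cE=\Ker\varphi$ is a vector bundle. It suffices to show that $H^{i+1}\cE(a-i,b-1)=0$.

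We have $\det\cE=\cO(-cg+g,-b)=\cO(-a,-b)$, and therefore $\cE(a,b)\cong\wedge^\rho\cE^\vee$ with
$\rho=\rk\cE-1$. Apply (\ref{facts})(c) to
\begin{equation*}
0\to\cQ^\vee(0,-1)\to\cU^\vee(0,0)\to\cE^\vee\to0,
\end{equation*}
and twist by $(-i,-1)$. The result is a finite resolution of $\cE(a-i,b-1)$ whose $j$-th term, for $j\ge0$, is
\begin{equation*}
\cG_j(-i,-j-1),\qquad\text{where}\quad\cG_j=S^j\cQ^\vee\otimes\wedge^{\rho-j}\cU^\vee.
\end{equation*}
So we only need $H^{i+j+1}\cG_j(-i,-j-1)=0$ for all $j$. By (\ref{notation})(ii), this group is a direct sum of groups
\begin{equation*}
H^{i+j+1-c}\big(\bP^n,\cG_j(-i-l)\big)\qquad\text{with}\quad 0<i+l\le i+j+1-c.
\end{equation*}
They vanish by (\ref{facts})(a), since $\cG_j$ is $0$-regular by (\ref{split}) and (\ref{facts})(b).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $i\ge0$. As $\cA=\cL\oplus\cQ$, Proposition \ref{coh} shows that the inclusion of $\cL$ and the map $\Phi$
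induce a surjection
\begin{equation*}\tag{$*$}
H^i\cL(a-i,b)\oplus H^i\cU(a-i,b-1)\to H^i\cA(a-i,b).
\end{equation*}
Since $b\ge0$, these groups can be computed on $\bP^n$ by (\ref{notation})(i). The substitution $z=1$, $t_j=y_j$
defines a map
\begin{equation*}
\sigma\colon p_*\cA(0,b)\to\cA(b)=\pi_*\cO_X(b+1).
\end{equation*}
It is a split surjection, being the identity on the summand $\cA(b)\cdot z^b$. It annihilates all multiples of the
$t_j-zy_j$, and hence the whole contribution of $\cQ^{\oplus c}\subset\cU$ to $(*)$. What remains of the source is
\begin{equation*}
\cV=p_*\cL(0,b)\oplus\big(W\otimes p_*\cO(0,b-1)\big).
\end{equation*}
This is a direct sum of line bundles $\cO(l)$ with $l\ge0$. Each of them is mapped into $\pi_*\cO_X(b+1)$ by
multiplication with a form on $\bP^r$, namely $y^\alpha$, $y_jy^\alpha$ or $wy^\alpha$. Composing $(*)$ with $\sigma$,
we obtain surjections
\begin{equation*}
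H^i\cV(a-i)\to H^i\cO_X(a+b+1-i)\qquad(i\ge0).
\end{equation*}
For $i=0$, it follows that every section of $\cO_X(a+b+1)$ is the restriction of a form on $\bP^r$. For $i>0$, the
source is zero because $a\ge0$, so the target is zero. By the ideal sheaf sequence, these statements give
$H^{i+1}\cI_X(a+b+1-i)=0$ for all $i\ge0$. Hence
\begin{equation*}
\reg(X)\le a+b+2=d-e+1+(m-n-1)g.
\end{equation*}

We prove the second inequality for all $m>n$, by induction on $n$. Setting $j=n-k$, we have
\begin{equation*}
\beta_m(X)=m-r+\sum_{j=0}^n(-1)^j\binom{m-1}{j}\chi\big(\cO_X(1-j)\big).
\end{equation*}
For $n=1$ this equals $m-r+(d+1-g)-(m-1)(1-g)=d-e+1+(m-2)g$. For $n\ge2$, let $Y\subset\bP^{r-1}$ be a general
hyperplane section. From $\chi(\cO_Y(1-j))=\chi(\cO_X(1-j))-\chi(\cO_X(-j))$ and Pascal's rule we get
\begin{equation*}\tag{$**$}
\beta_m(X)-\beta_{m-1}(Y)=(-1)^n\binom{m-2}{n}\chi\big(\cO_X(1-n)\big)=\binom{m-2}{n}h^n\cO_X(1-n)\ge0,
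\end{equation*}
where the second equality is Kodaira vanishing. The numbers $d$, $e$, $g$ and $m-n$ do not change when $(X,m)$ is
replaced by $(Y,m-1)$, and this completes the induction.
\end{proof}

It remains to prove the statement about fibers which was used in (\ref{notation}).

\begin{lemma}\label{fibers}
If $m=r$ or $4n/3<m\le r$\textup{,} then all fibers of a general linear projection $f\colon X\to\bP^m$ have length
at most $3$.
\end{lemma}

\begin{proof}
For $m=r$ the map $f$ is an embedding, so assume $3m>4n$. A finite scheme of length $\ge4$ has a subscheme of length $4$,
and there are only finitely many schemes of length $4$ up to isomorphism. (A local algebra of dimension $\le4$ has
one generator, or has a maximal ideal of square zero, or is one of $\bC[s,t]/(s^2,t^2)$ and $\bC[s,t]/(s^2,st,t^3)$.)
So we fix $Z=\Spec R$ of length $4$, and show that for general $f$ no fiber contains a copy of $Z$.

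Let $G$ be the variety of tuples $f=(f_0,\dotsc,f_m)$ of linear forms with no common zero on $X$. Let $I$ be the
scheme, of finite type, of triples $(f,u,v)$, where $f\in G$, $u\colon Z\to X$ is a closed embedding, and $f\circ u$ is
the constant map to $v\in\bP^m$. Suppose that $I\to G$ is dominant. By generic smoothness, applied to a reduced
component of $I$, there is a point $(f,u,v)$ at which every tangent vector of $G$ lifts to $I$.

Say $v_0\ne0$, and dehomogenize with respect to $f_0$. Then $u(Z)\subset\bC^r$, and $f$ becomes an affine linear
map $\bC^r\to\bC^m$. The affine linear functions on $\bC^r$ restrict to a subspace $V\subset R$ which generates $R$ as
an algebra. The first order deformations of $u$ form the free $R$-module $H^0(Z,u^*T_X)$ of rank $n$, and the
differential $df$ maps it onto an $R$-submodule $N\subset R^{\oplus m}$ with $\dim_\bC N\le4n$.

For any affine linear map $\lambda\colon\bC^r\to\bC^m$, the deformation $f+\varepsilon\lambda$ lifts to $I$. This means
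that there are first order deformations $\dot u$ of $u$ and $\dot v$ of $v$ with
\begin{equation*}
u^*\lambda+df(\dot u)=\dot v\in\bC^m\subset R^{\oplus m}.
\end{equation*}
Hence $V^{\oplus m}$ is contained in $M=\bC^m+N$, and so $V\cdot M\subset V^{\oplus m}+N\subset M$. Thus $M$ is an
$R$-submodule of $R^{\oplus m}$. It contains the standard basis, so $M=R^{\oplus m}$. Taking dimensions gives
$4m\le m+4n$, a contradiction.
\end{proof}

\section{The two bounds, and related approaches}

\begin{num}[The difference between the bounds]
Let $X_k$ be a general linear section of $X$ of dimension $k$. Iterating $(**)$ and applying Serre duality, we find
\begin{equation*}
\beta_m(X)=d-e+1+(c-1)g+\sum_{k=2}^n\binom{c+k-2}{k}h^0\omega_{X_k}(k-1).
\end{equation*}
The last sum is zero if $c=1$, and also if $X$ is a scroll over a curve. The Main Theorem therefore says that
Rathmann's bound for scrolls holds for every manifold.

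In other cases the sum can be the largest term. For a smooth intersection of two cubics in $\bP^5$ we have $d=9$ and
$g=10$. With $m=5$, the first bound is $18$, while $\beta_5(X)=18+15+21=54$.
\end{num}

\begin{num}[Bounds in terms of the degree]
The sectional genus can grow quadratically with $d$. For $c\ge2$, our bound improves on the bound $n(d-2)+1$ of
\cite{KP} only if $g$ is not too large compared with $d$.
\end{num}

\section{Open problems}

\begin{num}[The coefficient of the genus]
The term $(c-1)g$ arises because $\cQ$ occurs $c$ times in the source of $\varphi$ and once in the target. For $c=1$
we would get the expected bound, but for $n\ge3$ the map $\varphi$ need not be surjective in this case.
Can its cokernel be controlled well enough to lower the coefficient of $g$?
\end{num}

\begin{num}[Positive characteristic]
The bound $d-e+1+(e-1)g$ holds for scrolls in every characteristic \cite{NP}. Our proof uses characteristic zero at
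several points, most seriously through Kodaira vanishing. For which other smooth varieties does this bound hold in
positive characteristic?
\end{num}

\end{document}
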